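\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\newtheorem{rek}{Remark}
\numberwithin{equation}{section}

\title{Recurrence of the infinite snake \emph{via} the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Benjamini and Curien that the
simple random walk on $\Z^d$ indexed by the critical geometric Galton-Watson
tree conditioned to survive is recurrent exactly when $d\leq 4$. The only
estimate it needs is the order of the return probability of the ordinary
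random walk.
\end{abstract}

\section*{Introduction}

Let $T_\infty$ be the critical geometric Galton-Watson tree conditioned to
survive \cite{Kes86}. The simple random walk on $\Z^d$ indexed by $T_\infty$
is known as the \emph{infinite snake}. It is called recurrent if almost
surely it sends infinitely many vertices to the origin, and transient if
almost surely it sends finitely many. This note gives a new proof of the
following result of Benjamini and Curien \cite{BC12}.

\begin{theorem}\label{main}
The infinite snake on $\Z^d$ is recurrent for $d\leq 4$ and transient for
$d\geq 5$.
\end{theorem}

Transience is a first moment computation, and the difficulty lies in
recurrence for $d=4$. The argument of \cite{BC12} combines mass transport
with bounds on the volume of the tree and on the spread of the snake. The
shortest route we know of in later work is the one sketched by Le Gall and
Lin \cite[Section 2.4, Remark 2]{LGL16}. Two-sided bounds on the Green
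function and a second moment computation show that a finite snake started at
$x\in\Z^4$ visits $0$ with probability at least $c/(|x|^2\log|x|)$. One must
then show that these probabilities have an almost surely infinite sum along
a random walk path. Rey and Teixeira \cite{RT24} do this using a trapping
criterion of Pemantle and Volkov; see also Zhu \cite{ZhuII}. Legrand, Sabot
and Schapira \cite{LSS24} use a second moment method and a zero-one law, in
a form that applies to random conductances.

The proof below needs no second moment of the number of visits, no zero-one
law, no invariance under re-rooting, and no estimate on the decay of a Green
function or of a hitting probability. We kill the spine of $T_\infty$ as soon
as a tree grafted on its left visits the origin. Zhu \cite{ZhuI} observed
that the Green function of this killed walk is essentially the hitting
probability of a finite snake, and hence is tied to the killing rate. We add
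two remarks to this. Since the walk dies at most once, its Green function is
square summable. If it could survive, then by the triangle inequality the
usual Green function would be square summable too, and this is false for
$d\leq 4$.

\bigskip
Section \ref{defs} sets up the notation and Section \ref{proof} proves
Theorem \ref{main}. Section \ref{extensions}, which is not needed for that
proof, shows that the same argument decides recurrence for every critical
offspring distribution on every transitive graph.

\section{Definitions and basic properties}\label{defs}

\subsection{The tree and the snake}

Let $T$ be a Galton-Watson tree in which a vertex has $k\geq0$ children with
probability $2^{-k-1}$. We use the standard construction of $T_\infty$ (see
\cite[Section 1.2]{BC12}). Take an infinite path $s_0,s_1,\ldots$, the
\emph{spine}, rooted at $s_0$. Take independent copies $L_n,R_n$, $n\geq 0$,
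of $T$, and identify the roots of $L_n$ and $R_n$ with $s_n$.

To run a walk indexed by a rooted tree from $x\in\Z^d$, give the edges
independent steps, uniform among the $2d$ unit vectors. The position of a
vertex is $x$ plus the sum of the steps between the root and that vertex.
The infinite snake is the walk indexed by $T_\infty$ and started from $0$.
The positions $X_n$ of the vertices $s_n$ form a simple random walk $X$. The
trees $L_n$, together with the steps on their edges, are i.i.d.\ and
independent of $X$.

\subsection{The Green function}

For a function $F$ on $\Z^d$, we write $\|F\|$ for its $\ell^2$ norm and
$PF(x)$ for its average over the neighbors of $x$. Let $p_n(x)=\Prob(X_n=x)$
and $g=\sum_{n\geq0}p_n$, possibly infinite. By symmetry of the steps,
$\sum_x p_m(x)p_n(x)=p_{m+n}(0)$, so that
\begin{equation}\label{norm}
\|g\|^2=\sum_{n\geq0}(n+1)\,p_n(0).
\end{equation}
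It is classical that $p_{2n+1}(0)=0$ and $p_{2n}(0)\sim c_d\,n^{-d/2}$ with
$c_d>0$, see \cite[Theorem 1.2.1]{Law91}. Therefore
\begin{equation}\label{dim}
\|g\|=\infty\quad\Longleftrightarrow\quad d\leq 4 .
\end{equation}
The dimension enters the proof only through \eqref{dim}.

\subsection{The hitting probability}

Consider the walk indexed by $T$ and started from $x$. Let $u(x)$ be the
probability that some vertex is at $0$, and let $q(x)$ be the probability
that no vertex other than the root is at $0$. Thus $u(0)=1$, and
$u(x)=1-q(x)$ for $x\neq0$. The subtrees of the children of the root visit
$0$ independently, each with probability $Pu(x)$, whence
\[
q(x)=\sum_{k\geq0}2^{-k-1}\big(1-Pu(x)\big)^k=\frac{1}{1+Pu(x)} .
\]
Checking $x=0$ and $x\neq0$ separately, we obtain
\begin{equation}\label{hit}
u=q\cdot(\delta_0+Pu),
\end{equation}
where $\delta_0$ is the indicator function of the origin.

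\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Transience for $d\geq5$}

This is the argument of \cite{BC12}. Every generation of $T$ has mean size
$1$, so the $n$-th generation of $T_\infty$ has mean size $2n+1$. The
expected number of vertices at the origin is then
$\sum_n(2n+1)p_n(0)\leq2\|g\|^2$, which is finite for $d\geq5$.

\subsection{Recurrence for $d\leq4$}

Let $A_n$ be the event that some vertex of $L_n\setminus\{s_n\}$ is at the
origin. Given $X$, these events are independent and $A_n$ has probability
$1-q(X_n)$. We kill $X$ at time $\tau=\inf\{n\geq0: A_n\text{ occurs}\}$,
and set
\[
G(x)=\sum_{n\geq0}\Prob(X_n=x,\ \tau>n),\qquad
f(x)=\Prob(\tau<\infty,\ X_\tau=x).
\]
Note that $\sum_xf(x)=\Prob(\tau<\infty)$.

\begin{lemma}\label{square}
We have $\|G\|^2\leq2$.
\end{lemma}

\begin{proof}
Let $G_n(x)=\Prob(X_n=x,\ \tau>n)$. Then $G_0=q\,\delta_0$ and, as the steps
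are symmetric, $G_{n+1}=q\cdot PG_n$. Hence
\[
G_0+\dots+G_{n+1}=q\cdot\big(\delta_0+P(G_0+\dots+G_n)\big).
\]
Comparing with \eqref{hit}, we get $G_0+\dots+G_n\leq u$ by induction on
$n$. So $G\leq u$, and for $x\neq0$,
\[
f(x)=\sum_{n\geq0}\Prob(X_n=x,\ \tau\geq n)\,\big(1-q(x)\big)
\geq G(x)\,u(x)\geq G(x)^2 .
\]
The lemma follows since $\sum_xf(x)\leq1$ and $G(0)\leq u(0)=1$.
\end{proof}

\begin{lemma}\label{triangle}
If $\Prob(\tau=\infty)>0$, then $\|g\|\leq\|G\|/\Prob(\tau=\infty)$.
\end{lemma}

\begin{proof}
The event $\{\tau=k,\ X_k=y\}$ is independent of the steps of $X$ after time
$k$. Therefore
\[
p_n(x)=\Prob(X_n=x,\ \tau>n)
+\sum_{k=0}^n\sum_y\Prob(\tau=k,\ X_k=y)\,p_{n-k}(x-y).
\]
Summing over $n\leq N$, we see that the finitely supported function
$g_N=p_0+\dots+p_N$ satisfies
\begin{equation}\label{split}
g_N(x)\leq G(x)+\sum_yf(y)\,g_N(x-y).
\end{equation}
All translates of $g_N$ have the same norm, so the triangle inequality gives
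\[
\|g_N\|\leq\|G\|+\Prob(\tau<\infty)\,\|g_N\| .
\]
Rearrange and let $N\to\infty$.
\end{proof}

Now let $d\leq4$. By \eqref{dim} and the two lemmas, $\Prob(\tau=\infty)=0$.
For $m\geq1$, the event that $L_0,\ldots,L_{m-1}$ are all reduced to their
roots has probability $2^{-m}$, rules out $A_0,\ldots,A_{m-1}$, and is
independent of $(A_n)_{n\geq m}$. Consequently
\begin{equation}\label{often}
2^{-m}\,\Prob(\text{no $A_n$ with $n\geq m$ occurs})
\leq\Prob(\tau=\infty)=0 .
\end{equation}
Thus almost surely infinitely many of the disjoint trees $L_n$ visit the
origin, and Theorem \ref{main} is proved. \qed

\begin{rek}
The inequality $G\leq u$ is the easy half of an identity from
\cite[Section 5]{ZhuI}, which is obtained there by following the ancestral
line of the leftmost vertex at the origin. Counting an event that happens at
most once is also the starting point of Lawler's estimates for
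non-intersection probabilities \cite[Chapter 3]{Law91}, which were adapted to
snakes in \cite[Section 3]{LGL16}.
\end{rek}

\section{Extensions and comments}\label{extensions}

\subsection{General trees and graphs}

Let $\xi$ be an offspring distribution with mean $1$ and $\xi(1)<1$. No other
moment is assumed. In the tree $T_\infty^\xi$ conditioned to survive, the
spine vertex $s_n$ has $i$ children to the left of $s_{n+1}$ and $j$ to its
right with probability $\xi(i+j+1)$, independently for each $n$. These
children start independent $\xi$-Galton-Watson trees. Put
\[
\psi(s)=\sum_{k\geq0}\xi(k)(1-s)^k-(1-s),\qquad s\in[0,1].
\]
Let $\Gamma$ be an infinite, connected, locally finite, vertex-transitive
graph with origin $o$. The snake on $\Gamma$ starts at $o$ and places each
child independently at a uniform neighbor of the position of its parent. Let
$h(x)$ be the probability that the simple random walk from $x$ visits $o$ at
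some time $n\geq0$. In the proof below, Jensen's inequality takes the place
of the triangle inequality.

\begin{theorem}\label{general}
The snake on $\Gamma$ indexed by $T_\infty^\xi$ is recurrent if
$\sum_x\psi(h(x))=\infty$, and transient otherwise.
\end{theorem}

\begin{proof}
Let $b=\xi(0)=\psi(1)\in(0,1)$. If $\Gamma$ is recurrent, then $h\equiv1$,
the series diverges, and the spine alone visits $o$ infinitely often. So let
$\Gamma$ be transient, with Green function $g(\cdot,\cdot)$, and put
$\gamma=g(o,o)\geq1$. The transition kernel $P$ is symmetric, so
$g(o,x)=\gamma h(x)$. Also $g\leq\gamma$ everywhere.

The number $\ell$ of left children of a spine vertex satisfies
$\Prob(\ell=k)=\sum_{j>k}\xi(j)$. Summing geometric series, we find
\[
\psi(s)=s\,\kappa(s),\qquad\text{where}\quad
\kappa(s)=1-\E\big[(1-s)^\ell\big].
\]
The function $\kappa$ is nondecreasing and concave, with $\kappa(0)=0$ and
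$\kappa(1)=b$. The function $\psi$ is nondecreasing and convex, and the
concavity of $\kappa$ gives
\begin{equation}\label{doubling}
\psi(ts)\geq t^2\psi(s),\qquad s,t\in[0,1].
\end{equation}
Let $L_n$ consist of $s_n$, its left children and their descendants, and
define $A_n,\tau,G,f$ as in Section \ref{proof}. Let $u(x)$ be the
probability that the walk indexed by a $\xi$-Galton-Watson tree and started
from $x$ visits $o$. Given $X$, the events $A_n$ are independent with
probabilities $1-q(X_n)$, where now $q=1-\kappa(Pu)$.

\medskip\noindent\emph{Transience.}
By criticality, $h(x)$ is the expected number of vertices of that
Galton-Watson tree which are at $o$ and have no strict ancestor at $o$. So
$u\leq h$ and $Pu\leq Ph\leq h$, which gives
\[
\sum_n\Prob(A_n)=\sum_xg(o,x)\,\kappa(Pu(x))\leq\gamma\sum_x\psi(h(x)).
\]
The same bound holds on the right of the spine. If the series converges,
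then almost surely only finitely many grafted trees visit $o$ at a vertex off
the spine. These trees are finite and the spine is transient, so the snake is
transient.

\medskip\noindent\emph{Recurrence.}
We have $q\cdot Pu=1-\sum_k\xi(k)(1-Pu)^k$. This quantity equals $u$ away
from $o$ and is at most $1-b$ at $o$. Hence $u\geq q\cdot(b\,\delta_o+Pu)$,
and the induction of Lemma \ref{square} yields $bG\leq u$. Away from $o$ we
have $u\leq Pu$, and so
\[
\psi(bG)=bG\,\kappa(bG)\leq G\,\kappa(Pu)=G\,(1-q)\leq f .
\]
It follows that $\sum_x\psi(bG(x))\leq2$.

Suppose that $a=\Prob(\tau=\infty)>0$, and let $\varepsilon=ab/\gamma$. Write
$g_N(y,x)$ for the expected number of visits to $x$ up to time $N$ of the
simple random walk from $y$. The decomposition \eqref{split} gives
\[
\varepsilon g_N(o,x)\leq a\cdot bG(x)+\sum_yf(y)\cdot\varepsilon g_N(y,x).
\]
Since $a+\sum_yf(y)=1$, the right-hand side is a convex combination of
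numbers in $[0,1]$. Apply $\psi$, use Jensen's inequality and sum over $x$.
By transitivity, the finite sum $\Sigma_N=\sum_x\psi(\varepsilon g_N(y,x))$
does not depend on $y$. We obtain $\Sigma_N\leq2a+(1-a)\Sigma_N$, that is,
$\Sigma_N\leq2$. Letting $N\to\infty$ and using \eqref{doubling},
\[
(ab)^2\sum_x\psi(h(x))\leq\sum_x\psi\big(ab\,h(x)\big)\leq2 .
\]
So if the series diverges, then $a=0$. We conclude by \eqref{often}, with
$2^{-m}$ replaced by $\Prob(\ell=0)^m=(1-b)^m$.
\end{proof}

\subsection{Examples and a question}

By \eqref{doubling} we always have $\psi(s)\geq bs^2$. Hence the snake on
$\Z^d$ with $d\leq4$ is recurrent for \emph{every} $\xi$ as above. This
includes the $3/2$-stable case on $\Z^3$ proposed in
\cite[Section 3.2]{BC12}. If $\xi$ has finite variance $\sigma^2$, then also
$\psi(s)\leq\sigma^2s^2/2$, and recurrence on $\Gamma$ is equivalent to
$\sum_xg(o,x)^2=\infty$. This is the same condition as for two independent
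random walk paths on $\Gamma$ to intersect infinitely often \cite{LPS03}.

On $\Z^d$ with $d\geq3$, the function $h(x)$ is of order $|x|^{2-d}$, see
\cite[Theorem 1.5.4]{Law91}. By \eqref{doubling}, the snake is then recurrent
if and only if
\[
\sum_{r\geq1}r^{d-1}\,\psi(r^{2-d})=\infty .
\]
Suppose that $\psi(s)=s^\alpha\Lambda(1/s)$ with $\alpha\in(1,2)$ and
$\Lambda$ slowly varying. We recover the critical dimension
$2\alpha/(\alpha-1)$ established in \cite{LGL16,Aur26}. In that dimension the
criterion reads $\sum_r\Lambda(r^{2/(\alpha-1)})/r=\infty$. Aurillard
\cite{Aur26}, who works with a closely related tree and more general steps,
proves transience when this series converges and leaves the converse open.
Theorem \ref{general} gives the converse for the simple random walk indexed
by $T_\infty^\xi$.

Lemma \ref{square} uses only the symmetry of the transition kernel, whereas
Lemma \ref{triangle} relies on homogeneity. For this reason our argument does
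not answer the following question of Legrand, Sabot and Schapira
\cite{LSS24}.

\begin{quest}
Consider the snake in stationary ergodic random conductances $\omega$ on
$\Z^d$. If the quenched return probabilities satisfy
$\sum_n n\,p^\omega_{2n}(0,0)=\infty$ almost surely, must the snake be
recurrent?
\end{quest}

\end{document}
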